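\documentclass[12pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}

\title{The Cylinder Conjecture modulo $p$ in $PG(3,p^h)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A set $S$ of $q^2$ points in $PG(3,q)$, $q=p^h$, is {\em divisible} if every plane meets it in a multiple of $q$ points. According to the strong cylinder conjecture, such a set consists of $q$ concurrent lines with their common point removed. This was recently proved for $q=p$, and it is false for prime powers in general. We show that it remains true modulo $p$: if $p$ exceeds an absolute constant then, for every $h$, there is a point outside $S$ such that all lines through it meet $S$ in a multiple of $p$ points. For $h=1$ this is the cylinder conjecture, and for $h=2$ the modulus cannot be raised. In the last section we propose a complete list of the divisible sets.
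\end{abstract}

\section{Introduction and preliminaries}

Throughout, $q=p^h$ with $p$ prime, and the points of $PG(3,q)$ are represented by the vectors of $V=\F_q^4$. A {\em divisible set} is a set $S$ of $q^2$ points meeting every plane in a multiple of $q$ points. Such a set always misses some plane, so it can also be regarded as a subset of $AG(3,q)$.

A {\em cylinder} is the union of $q$ lines through a point, with that point removed. A {\em $p$-vertex} of $S$ is a point $P\notin S$ such that every line through $P$ meets $S$ in a multiple of $p$ points. Cylinders are divisible, and for $q=p$ a set of $q^2$ points is a cylinder exactly when it has a $p$-vertex.

Ball's strong cylinder conjecture \cite{Ball} asserts that every divisible set in $PG(3,p)$ is a cylinder. Blokhuis, Marino and Mazzocca \cite{BMM} state it for all prime powers. They turn it into a problem on white and black points, coming from the planes with fewer and with more than $q$ points of $S$, and they treat the case where the white points form an arc in $PG(2,p)$. Small primes were dealt with in \cite{DDMS,KM}, and a weaker structure theorem was obtained in \cite{KMNS}. The prime case has now been settled by Sziklai and by Deng, Li and Zhang.

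\begin{theorem}[\cite{Sz,DLZ}]\label{prime}
Every divisible set in $PG(3,p)$ is a cylinder.
\end{theorem}

Kurz and Mattheus found that the statement can fail over other fields, for instance for $q=8$ \cite{KM,Kurz}. In fact every subfield gives rise to divisible sets.

\begin{example}\label{sub}
Let $\F_r$ be a subfield of $\F_q$ and $U$ an $\F_r$-subspace of $V$ of size $q^2/r$. Take $r$ cosets of $U$ whose $q^2$ vectors represent $q^2$ distinct points, and let $S$ be the set of these points. We call $S$ a {\em subfield cylinder}; for $r=q$ it is a cylinder.

Let $\lambda$ be a linear form. If $\lambda(U)=\F_q$, each coset contains $q/r$ zeros of $\lambda$. Otherwise $|U\cap\ker\lambda|$ is a power of $p$ that is at least $q$, and each coset contains that many zeros or none. So $S$ is divisible. Each coset is invariant under translation by $\F_ru$, for $u\in U$, so every nonzero $u\in U$ represents a $p$-vertex.
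\end{example}

Our main result, Theorem \ref{main}, is that the last property is a general one: {\em if $p$ is larger than an absolute constant, then every divisible set in $PG(3,p^h)$ has a $p$-vertex, whatever $h$ is.} We know of no earlier structure theorem for divisible sets over non-prime fields. The result stands to Theorem \ref{prime} as Sz\H{o}nyi's $1$ mod $p$ theorem for small blocking sets \cite{Szonyi} stands to the prime case of that problem. It does not classify the divisible sets, and it leaves small characteristic open.

Theorem \ref{prime} is not used below, but several ideas come from earlier work. The colours, and the scaling that makes a black point the sum of two white ones, are from \cite{BMM}. For $q=p$, the bound $k_P\le q-1$ of Lemma \ref{vertex}, the partial fractions of Lemma \ref{partial} and the relation of Lemma \ref{mono} are in \cite{DLZ}, as is the idea of bringing in Hilbert functions of plane point sets. Vanishing Taylor coefficients at rational points are used in \cite{Sz}. Lemma \ref{CB} is a simple bound of the kind proved by Ellia and Peskine \cite{EP}.

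For $h>1$ these tools do not suffice, because powers of linear forms no longer span all forms of degree $q-2$. We recover enough relations by twisting one coordinate with a field automorphism (Lemma \ref{mono}). This loses a fraction of the degree. We make up for the loss with an exact third moment (Lemma \ref{third}) and a character sum inequality (Lemma \ref{pos}).

\section{The problem and the main result}

Let $S$ be a divisible set in $PG(3,q)$. From now on $p\ge5$. We use the same letter for a plane and for a linear form defining it. The {\em weight} of a plane $H$ is
\[
g(H)=|H\cap S|/q-1 .
\]
A plane is {\em white} if its weight is $-1$ and {\em black} if its weight is positive. For a black plane $H$ we often write $g=g(H)$ and $n=g+1$. Let $k$ be the number of white planes, and put $\kappa=k/q^2$. Let $k_P$ and $m_L$ be the numbers of white planes through a point $P$ and through a line $L$.

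Counting the points of $S$ on the planes through a line or a point gives
\begin{equation}\label{local}
\sum_{H\supset L}g(H)=|L\cap S|-1,\qquad
\sum_{H\ni P}g(H)=\begin{cases}q-1&\text{if }P\in S,\\ -1&\text{if }P\notin S.\end{cases}
\end{equation}
Counting points and pairs of points of $S$ on all planes gives
\begin{equation}\label{global}
\sum_{H\text{ black}}g=k-1,\qquad \sum_{H\text{ black}}g(g+1)=q^2-q .
\end{equation}
Since $2\le n\le q$, it follows that $q\le k\le q^2/2$.

Call a line {\em empty} if it misses $S$. By (\ref{local}), the black planes through an empty line $L$ have total weight $m_L-1$, and those through a point $P\notin S$ have total weight $k_P-1$. In particular, an empty line of a black plane $H$ has $m_L\ge n$. We measure the excess by
\[
D_H=\sum_{L\subset H}m_L(m_L-n)\ \ge 0 .
\]
Note that $\sum_{L\subset H}m_L=k$, and that $k_P=\sum_{P\in L\subset H}m_L$ for $P\in H$.

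If $f$ is a real function on the lines of a plane $H$, with sum $s$, then
\begin{equation}\label{var}
\sum_{P\in H}\Big(\sum_{L\ni P}f(L)-\frac sq\Big)^2=q\sum_Lf(L)^2-\frac{q-1}{q^2}\,s^2 .
\end{equation}
Take $H$ black and $f(L)=m_L$, and remove the $nq$ points of $S$, for which $k_P=0$. We get
\begin{equation}\label{VH}
\sum_{P\in H\setminus S}(k_P-k/q)^2\ \ge\ qk\big(n-(n+1)\kappa\big)+qD_H .
\end{equation}

Say that a plane $H$ through $P$ is {\em null at $P$} if all lines of $H$ through $P$ meet $S$ in a multiple of $p$ points.

\begin{lemma}\label{vertex}
Suppose that $P\notin S$ is not a $p$-vertex. Then $k_P\le q-1$, and at most $q-1-k_P$ black planes are null at $P$. If a black plane $H\ni P$ is not null at $P$, then at most $q-1-k_P$ lines of $H$ through $P$ meet $S$ in a positive multiple of $p$ points.
\end{lemma}

\begin{proof}
Consider the form $\Theta=\sum_{H\ni P}g(H)H^{q-1}$ on the quotient plane at $P$. By (\ref{local}), its value at a line $L$ through $P$ is $-|L\cap S|$ modulo $p$. So $\Theta\neq0$. A plane that is null at $P$ gives a line of the quotient with $q+1$ zeros of $\Theta$, hence a linear factor of $\Theta$. This applies to the $k_P$ white planes and proves the first two claims.

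If $H$ is not null at $P$, the restriction of $\Theta$ to $H$ is a nonzero binary form of degree $q-1$. The white factors give it $k_P$ zeros, counted with multiplicity, all at empty lines. The last claim follows.
\end{proof}

\begin{lemma}\label{third}
We have
\[
\sum_{P\notin S}(k_P-k/q)^2(q-k_P)+q\sum_{H\text{ black}}g\,D_H=\frac{(q-1)k^2(k-q)}{q^2}\ \le\ \frac{k^3}{q}.
\]
\end{lemma}

\begin{proof}
There are $q^3+q+1$ points outside $S$. Counting white planes, pairs and triples through them gives
\begin{gather*}
\sum k_P=k(q^2+q+1),\qquad \sum k_P(k_P-1)=k(k-1)(q+1),\\
\sum k_P(k_P-1)(k_P-2)=k(k-1)(k-2)+q\sum_Lm_L(m_L-1)(m_L-2).
\end{gather*}
In the last sum replace $m_L-1$ by the total weight of the black planes through $L$. By (\ref{global}) that sum becomes
\[
\sum_{H\text{ black}}g\big(D_H+(g-1)k\big)=\sum_{H\text{ black}}g\,D_H+k(q^2-q-2k+2).
\]
Hence $\sum k_P^2=k\big(q^2+(q+1)k\big)$ and $\sum k_P^3=k(q^3+qk+k^2)+q\sum gD_H$. Now expand the left hand side.
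\end{proof}

\begin{lemma}\label{partial}
The forms $E$ of the white planes can be scaled so that
\begin{equation}\label{R}
R:=\sum_E\frac1E=c\prod_HH^{g(H)}
\end{equation}
for a constant $c\ne0$. For an empty line $L$, the black planes through $L$ are then the zeros of $\sum_{E\supset L}1/E$ in the pencil of planes on $L$.
\end{lemma}

\begin{proof}
Let $F$ be the product of the white forms and $B=\prod_{H\text{ black}}H^g$, of degrees $k$ and $k-1$. On a white plane $E$, both $B$ and $F/E$ split into lines, and each line $L\subset E$ occurs $m_L-1$ times in both. So $B=c_EF/E$ on $E$, with $c_E\in\F_q^*$. Then $B-\sum c_EF/E$ is divisible by $F$, hence zero. Replace $E$ by $E/c_E$.

Next choose, over the algebraic closure, a point $Z$ of $L$ such that the only planes of $PG(3,q)$ through $Z$ are those containing $L$. The coefficient of $t^{-1}$ in $R(Z+tY)$ shows that $\sum_{E\supset L}1/E$ is a nonzero multiple of $\prod_{H\supset L}H^{g(H)}$.
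\end{proof}

We keep this scaling from now on. On a line with exactly two white planes $E,E'$, the black plane is $E+E'$. The next lemma shows that such lines cannot predominate.

\begin{lemma}\label{pos}
We have
\[
k(k-1-q)\ \le\sum_{H\text{ black}}g\Big(2(g-1)k+6\sum_{L\subset H\text{ empty}}(m_L-n)+\frac{g-1}{g}D_H\Big).
\]
\end{lemma}

\begin{proof}
For a nonzero linear form $u$, let $g(u)$ be the weight of the plane $u=0$. Let $\nu$ be the function on linear forms that equals $1$ on the white forms $E$, equals $-1$ on the forms $-E$, and vanishes elsewhere. Put $\hat\nu(Y)=\sum_u\nu(u)\psi(u(Y))$, where $\psi$ is a nontrivial additive character of $\F_q$. By (\ref{local}) and (\ref{global}), the number $w(Y)=1+\sum_{H(Y)=0}g(H)$ is nonnegative for every $Y\in V$. Orthogonality of characters gives
\begin{align*}
0\le q^{-3}\sum_Yw(Y)|\hat\nu(Y)|^2&=2kq-2k+\sum_{u\ne v}\nu(u)\nu(v)g(u-v)\\
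&=2kq+2\sum_{E\ne E'}\big(g(E-E')-g(E+E')\big).
\end{align*}
For an empty line $L$ put
\[
T_L=\sum_{E\ne E'}\big(1+g(E-E')-g(E+E')\big),
\]
the sum being over ordered pairs of white planes through $L$. We have shown that $\sum_LT_L\ge k(k-1-q)$. So it is enough to prove, with $m=m_L$, that
\begin{equation}\label{TL}
T_L\le\sum_{H\supset L\text{ black}}g\Big(2(g-1)m+6(m-n)+\frac{g-1}{g}\,m(m-n)\Big).
\end{equation}

For $m\le2$ we have $T_L=0$. In general, each term of $T_L$ is at most $3+\sum(g-1)$, and $\sum g=m-1$, both sums being over the black planes through $L$. Therefore
\[
T_L\le\sum\big(3gm+(g-1)m(m-1)\big).
\]
This gives (\ref{TL}) whenever $(4-g)m\le6(m-g-1)$ for all these planes. That holds for $m\ge5$, and for $m=4$ if all the weights are $1$.

Now let $m\in\{3,4\}$, and let $H\supset L$ be black. On $H$ the white forms through $L$ become multiples $\alpha_i\lambda$ of one linear form, and $\sum1/\alpha_i=0$. As $p\nmid m$, the $\alpha_i$ are not all equal. So $E-E'$ defines $H$ for at most $(m-1)(m-2)$ ordered pairs, and $\sum g(E-E')\le(m-1)^2(m-2)$.

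For $m=4$ this gives $T_L\le12+18+12=42$. In the two remaining cases, with weights $2,1$ and with weight $3$, the right hand side of (\ref{TL}) is $44$ and $48$.

For $m=3$ the right hand side is $12$. If at most one of the three sums $E_i+E_j$ is white, then $T_L\le6+4+2$. Otherwise $E_1+E_2+E_3=0$. In that case no difference $E_i-E_j$ is black, since $1+1-\frac12\ne0$, and so $T_L\le6+6$.
\end{proof}

Put $Q=q/p$. If $E$ has coefficients $E_0,\dots,E_3$ and $w$ is a vector of four nonnegative integers, we write $E^w=\prod E_i^{w_i}$.

\begin{lemma}\label{mono}
Let $0\le j\le p-2$, and let $w=(w_0,w_1,w_2,jQ)$ have sum $q-2$. Then $\sum_EE^w=0$ in any coordinate system.
\end{lemma}

\begin{proof}
We first prove the polynomial identities
\begin{equation}\label{two}
\sum_EE(Y)^iE(Z)^{q-2-i}=0,\qquad 0\le i\le q-2 .
\end{equation}
Fix a nonzero $Z\in V$ and consider the power series
\[
U(Y)=\prod_{H(Z)\ne0}\big(1+H(Y)/H(Z)\big)^{g(H)} .
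\]
Let $Y\in V$ span a line $L$ with $Z$. Then $U(tY)=\prod_{a\in\F_q}(1+at)^{s_a}$, where $s_a$ is the total weight of the planes containing $Y-aZ$ but not $L$. By (\ref{local}), all $s_a$ are congruent to $-|L\cap S|$ modulo $q$. Since $\prod_a(1+at)=1-t^{q-1}$, we get $U(tY)\equiv1\pmod{t^{q-1}}$. The same is true for $Y\in\F_qZ$, because the planes missing $Z$ have total weight divisible by $q$. So the homogeneous parts of $U$ of degrees $1,\dots,q-2$ vanish on $V$, and hence they are zero.

By (\ref{R}), $R(Z+tY)$ is $U(tY)$ times a homogeneous function of $tY$ of degree $-1$ or $q-1$. So the coefficient of $t^i$ is zero for $0\le i\le q-3$. On the other hand, this coefficient is
\[
(-1)^i\sum_{E(Z)\ne0}E(Y)^i/E(Z)^{i+1}=(-1)^i\sum_EE(Y)^iE(Z)^{q-2-i}.
\]
This holds for all $Z\in V$, and the degree in $Z$ is less than $q$. Thus (\ref{two}) holds for $i\le q-3$, and by symmetry for $i=q-2$.

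Call a vector {\em carry-free} if its entries add up without carries in base $p$. Equivalently, its multinomial coefficient is nonzero modulo $p$. If $w=u+v$ with $u$ and $v$ carry-free, the coefficient of $Y^uZ^v$ in (\ref{two}) gives the lemma. For $Q=1$, $w$ itself is carry-free.

Let $Q>1$, and let $a_i\in[0,Q-1]$ be the residue of $w_i$ modulo $Q$. Then $a_0+a_1+a_2$ is $2Q-2$ or $Q-2$. In the second case some $w_i$ with $i\le 2$ is at least $Q$, as $j\le p-2$, and we may assume it is $w_1$. Put $b_i=Q-1-a_i$. In both cases $w_1-b_0-b_2$ is a nonnegative multiple of $Q$. Take
\[
u=(w_0,\,w_1-b_2,\,0,\,jQ),\qquad v=(0,\,b_2,\,w_2,\,0).
\]
In each of these vectors the residues modulo $Q$ add up to $Q-1$ without carries, and the total is less than $q$. So both are carry-free.
\end{proof}

Let $\Z$ be a finite set of points of a projective plane, with fixed coordinate vectors. A {\em relation of degree $\tau$} on $\Z$ is a nowhere zero function $c$ such that $\sum_{z\in\Z}c(z)\varphi(z)=0$ for all forms $\varphi$ of degree $\tau$.

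\begin{lemma}\label{CB}
If $\Z$ carries a relation of degree $\tau$ and a line $\ell$ contains exactly $j$ points of $\Z$, then $|\Z|\ge j(\tau+2-j)$.
\end{lemma}

\begin{proof}
We may assume $0<j<\tau+2$. Let $A_i$ be the space of forms of degree $i$, and $I_i$ the subspace of those vanishing on $\Z\setminus\ell$. Put $h_i=\dim A_i/I_i$, and $h_{-1}=0$. Multiplication by $\ell$ embeds $A_{i-1}/I_{i-1}$ in $A_i/I_i$, so $I_i+\ell A_{i-1}$ has codimension $h_i-h_{i-1}$ in $A_i$.

This subspace lies in the left kernel of the pairing $\sum_{z\in\Z\cap\ell}c(z)\varphi(z)\varphi'(z)$ between $A_i$ and $A_{\tau-i}$. By Sylvester's rank inequality, the pairing has rank at least
\[
\min(i+1,j)+\min(\tau+1-i,j)-j\ \ge\ \min(i+1,\ \tau+1-i,\ j,\ \tau+2-j).
\]
Summing over $0\le i\le\tau$ gives $|\Z|\ge h_\tau\ge j(\tau+2-j)$.
\end{proof}

We shall apply this in the dual of a black plane $H$, where the lines of $H$ through a point $P$ become collinear points. Call $H$ {\em small} if $n\le p^{1/4}$. We are going to attach an integer $e_L\ge0$ to each empty line $L$ of $H$, and we then write
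\[
e_P=\sum_{P\in L\subset H}e_L,\qquad e=q^{-2}\sum_{L\subset H}e_L .
\]
If $H$ is not small, we simply take $e_L=m_L-n$.

\begin{lemma}\label{small}
Let $H$ be a small black plane. One can choose $e_L\in\{m_L-n,\,m_L\}$ so that
\[
D_H\ge(1-2p^{-1/4})\sum_Le_L(e_L+n),
\]
and so that for every $P\in H$ the number $u=(k_P-e_P)/q\ge0$ satisfies
\[
u\,(1-p^{-1/2}-u/n)\le\kappa-e .
\]
\end{lemma}

\begin{proof}
Let $H$ be the plane $x_3=0$, and choose a form $\lambda_L$ in $x_0,x_1,x_2$ for each line $L\subset H$. The white forms through $L$ are $E=\alpha_E(\lambda_L+t_Ex_3)$, with distinct $t_E$. Put $J=\lfloor\sqrt p\rfloor$ and
\[
r_j(L)=\sum_{E\supset L}\alpha_E^{-1}t_E^{jQ},\qquad 0\le j<J .
\]
By Lemma \ref{mono}, $\sum_Lr_j(L)\varphi(\lambda_L)=0$ for all forms $\varphi$ of degree $q-2-jQ$.

Let $\Z$ be the set of lines on which some $r_j$ is nonzero. By Vandermonde's determinant, $\Z$ contains every empty line with $m_L\le J$. Over the algebraic closure, take a linear form $\varphi_0$ that vanishes at no $\lambda_L$. A general linear combination of the functions $\varphi_0^{(J-1-j)Q}r_j$ is then a relation on $\Z$ of degree $\tau=q-2-(J-1)Q$. Here $\tau+2\ge q(1-p^{-1/2})$.

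Put $e_L=m_L-n$ for $L\in\Z$ and $e_L=m_L$ for the other empty lines. The latter have $m_L>\sqrt p$, which gives the first inequality. Moreover $n|\Z|=q^2(\kappa-e)$, and exactly $uq/n$ lines of $\Z$ pass through $P$. The second inequality is now Lemma \ref{CB}.
\end{proof}

The last two lemmas are inequalities between real numbers. In both, $0<\kappa\le\frac12$.

\begin{lemma}\label{point}
Let $0\le\rho<1$, $0<x\le1$, $f=x-\kappa$ and $\varepsilon\ge f-(1-\rho)(1-\kappa)$. Then
\[
\varepsilon^2+\frac{1-x}{x}f^2\ge\rho^2f^2 .
\]
\end{lemma}

\begin{proof}
Put $a=1-\kappa\ge\frac12$. If $f\le(1-\rho)a$, then $1-x\ge\rho/2$, and so $(1-x)/x\ge\rho/(2-\rho)\ge\rho^2$.

Otherwise write $f=(1-\rho)a/(1-\sigma)$ with $0<\sigma\le\rho$. Then $\varepsilon\ge\sigma f$, and
\[
\frac{1-x}{x}=\frac{a(\rho-\sigma)}{1-a\rho-\kappa\sigma}\ge\frac{\rho-\sigma}{2-(\rho+\sigma)}\ge\rho^2-\sigma^2 .\qedhere
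\]
\end{proof}

\begin{lemma}\label{num}
Let $n\ge2$ be an integer, $0\le e\le\kappa$ and $D\ge(n+1)e$. Define $d\in[0,\frac12]$ by $nd(1-d)=\kappa-e$, and put
\[
z=1-2\kappa,\qquad \rho=1-\frac{nd^2}{1-\kappa},\qquad K_0=ne+\rho^2\big(\kappa(n-(n+1)\kappa)+D\big).
\]
Then $0\le\rho\le1$, and the following hold.
\begin{itemize}
\item[(a)] $K_0\ge\kappa(2-3\kappa)(1-2\kappa)/(1-\kappa)^2$. This bound exceeds $\kappa^2$ if $\kappa\le\frac25$.
\item[(b)] If $\kappa\ge\frac25$, then $K_0\ge\frac45z+\frac35\big(6e+\frac{n-2}{n-1}D\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $nd^2=(\kappa-e)d/(1-d)$ decreases as $n$ or $e$ increases. So $\rho$ is at least its value for $n=2$, $e=0$, which is $\sqrt z/(1-\kappa)$. This gives the bound in (a). The bound exceeds $\kappa^2$ exactly when $2(1-2\kappa)^2>\kappa^3$, and this holds for $\kappa\le\frac25$.

In (b) we have $z\le\frac15$. First let $n\ge3$. Then $\kappa(n-(n+1)\kappa)\ge\frac12$ and $\rho\ge1-d/(1-d)$. For $n=3$ we have $d(1-d)\le\frac16$, so $\rho^2\ge(\sqrt3-1)^2>\frac12$. Thus $K_0\ge3e+\frac14+\frac12D$, which suffices because $D\ge4e$. For $n\ge4$ we have $d(1-d)\le\frac18$, so $\rho^2\ge(2\sqrt2-2)^2>\frac35$. Thus $K_0\ge4e+\frac14+\frac35D$, which again suffices.

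Now let $n=2$ and $\zeta=1-2d$, so that $\zeta^2=z+2e$. Then $K_0\ge2e+\rho^2v$, where
\[
\rho=1-\frac{(1-\zeta)^2}{1+z},\qquad v=\kappa(2-3\kappa)+3e=\tfrac14-z-\tfrac34z^2+\tfrac32\zeta^2 .
\]
It is enough to show that $\rho^2v\ge\frac45\zeta^2$. For fixed $\zeta\in(0,1]$, both $\rho$ and $v$ are positive concave functions of $z$ on $[0,\min(\zeta^2,\frac15)]$. So $\rho^2v$ is log-concave, and we need only check the end points.
\begin{itemize}
\item For $z=0$ we have $\rho=\zeta(2-\zeta)$ and $4v=1+6\zeta^2\ge\frac67(1+\zeta)^2$. As $(2-\zeta)(1+\zeta)\ge2$, we get $\rho^2v\ge\frac67\zeta^2$.
\item For $z=\zeta^2\le\frac15$ we have $\rho^2v=\zeta^2\big(1-4z^2/(1+z)^2\big)\ge\frac89\zeta^2$.
\item For $z=\frac15\le\zeta^2$ we have $\rho^2\ge\frac59$ and $v\ge\frac32\zeta^2$, so $\rho^2v\ge\frac56\zeta^2$.\qedhere
\end{itemize}
\end{proof}

Everything is now in place for the main theorem.

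\begin{theorem}\label{main}
There is an absolute constant $p_0$ with the following property. Let $p\ge p_0$ be a prime, let $h\ge1$ be arbitrary and put $q=p^h$. If a set $S$ of $q^2$ points of $PG(3,q)$ meets every plane in a multiple of $q$ points, then there is a point $P\notin S$ such that every line through $P$ meets $S$ in a multiple of $p$ points.
\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of divisible sets without a $p$-vertex along which $p\to\infty$. We may assume that $\kappa$ tends to a limit $\kappa_0\in[0,\frac12]$. The notation $o(\cdot)$ refers to this sequence and is uniform in the planes and points involved.

By Lemma \ref{vertex}, $k_P<q$ for all $P$, so all terms on the left in Lemma \ref{third} are nonnegative. By (\ref{global}), the mean of $n$ over the black planes, taken with the weights $g$, is
\begin{equation}\label{mean}
\frac{q^2-q}{k-1}\le\frac1\kappa .
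\end{equation}

\medskip\noindent{\bf Case 1: $\kappa_0=0$.} Consider the pairs $(P,H)$ with $H$ black and $P\in H\setminus S$. Call such a pair {\em good} if $k_P\le q/2$ or $H$ is null at $P$, and {\em bad} otherwise. Each point $P$ is in at most $q-k_P$ good pairs. For $k_P\le q/2$ this holds because fewer than $k_P$ black planes contain $P$, and otherwise it holds by Lemma \ref{vertex}. So Lemma \ref{third} gives
\begin{equation}\label{good}
\sum_{(P,H)\text{ good}}(k_P-k/q)^2=o(qk^2),\qquad \sum_{H\text{ black}}D_H=o(k^2).
\end{equation}

We shall find a family $\G$ of black planes, of total weight at least $\delta k$ for a fixed $\delta>0$, such that only $o(k^2/q)$ bad pairs have $H\in\G$. This is impossible. Indeed, by (\ref{VH}) the sum of $(k_P-k/q)^2$ over all pairs with $H\in\G$ is at least $\delta qk^2/2$. But the good pairs contribute $o(qk^2)$, and each bad pair contributes at most $q^2$.

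In every black plane we have $\sum e_L\le k\le q^2/8$ and $\sum e_L^2\le2D_H$, once we are far enough along the sequence. By (\ref{var}), at most $128D_H/q$ points of $H$ have $e_P\ge q/4$. In view of (\ref{good}), there are only $o(k^2/q)$ such pairs altogether.

If $H$ is small, Lemma \ref{small} gives $k_P-e_P=o(q)$, because $u/n\le\frac12$. So every bad pair $(P,H)$ has $e_P\ge q/4$. If the small planes have total weight at least $\delta k$ along a subsequence, we take them as $\G$.

We may therefore assume that the small planes have total weight $o(k)$. Then the number $\beta$ of black planes is $o(k)$. Let $\G$ consist of the black planes with $p^{1/4}<n\le2/\kappa$. By (\ref{mean}), its total weight is at least $(\frac12-o(1))k$.

For $H\in\G$, let $\Y$ be the set of lines of $H$ that meet $S$ and lie in a second black plane, so that $|\Y|\le\beta$. By (\ref{local}), a line of $H$ that is neither empty nor in $\Y$ meets $S$ in exactly $n$ points. Let $y_P$ be the number of lines of $\Y$ through $P$. By (\ref{var}), at most $64\beta/q$ points of $H$ have $y_P\ge q/4$, which gives at most $64\beta^2/q=o(k^2/q)$ pairs in all. It remains to show that a bad pair with $H\in\G$ and $y_P<q/4$ has $e_P\ge q/4$. Note that at most $k_P/n$ empty lines of $H$ pass through $P$.

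Suppose that $p\mid n$. Lemma \ref{vertex} gives $q+1-k_P/n-y_P\le q-1-k_P$. Hence $y_P>k_P/2>q/4$, and there is no such pair.

Suppose that $p\nmid n$. Let $\Z$ be the support of the function $c(L)=|L\cap S|-n$, read modulo $p$, on the lines of $H$. A form of degree $q-1$ on the dual plane sums to zero over every pencil and over the whole plane. Since $c$ is a sum of characteristic functions of pencils and a constant, it is a relation of degree $q-1$ on $\Z$. The set $\Z$ consists of all empty lines and some lines of $\Y$. Therefore
\[
n|\Z|\le k+n\beta\le k+2q^2\beta/k=o(q^2).
\]
The number $j$ of lines of $\Z$ through $P$ is at most $k_P/n+y_P\le q/2$. So Lemma \ref{CB} gives $nj=o(q)$. As $q/2<k_P\le nj+e_P$, we obtain $e_P\ge q/4$. This finishes Case 1.

\medskip\noindent{\bf Case 2: $\kappa_0>0$.} Let $\EE$ denote the mean over the black planes with the weights $g$. By (\ref{mean}), $\EE n$ is bounded, and so the planes that are not small have total weight $o(k)$. For a black plane $H$ put
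\[
D=\frac{D_H}{q^2},\qquad K=D+\frac1{q^3}\sum_{P\in H\setminus S}\frac{q-k_P}{k_P}\,(k_P-k/q)^2 .
\]
The black planes through a point $P\notin S$ have total weight less than $k_P$. So Lemma \ref{third} gives
\begin{equation}\label{budget}
\EE D\le\EE K\le\kappa^2+o(1).
\end{equation}

Let $H$ be small. By Lemma \ref{small} we have $D\ge(1-o(1))(n+1)e$. Define $d$, $\rho$ and $K_0$ as in Lemma \ref{num}, with $\max(D,(n+1)e)$ in place of $D$. We claim that
\begin{equation}\label{cost}
K\ge K_0-o(1)(n+D).
\end{equation}

Let $P\in H\setminus S$, and let $u\le1$ be as in Lemma \ref{small}. If $u\ge nd$, that lemma gives
\[
p^{-1/2}\ge u(1-u/n)-nd(1-d)=(u-nd)(1-u/n-d)\ge\tfrac12(u-nd)^2 .
\]
So $u\le nd+\eta$ in any case, where $\eta=2p^{-1/4}$. Put $x=k_P/q$, $f=x-\kappa$ and $\varepsilon=e_P/q-e$. Then
\[
\varepsilon=x-u-e\ge f-nd^2-\eta=f-(1-\rho)(1-\kappa)-\eta .
\]
With $\rho'=\max(0,\rho-2\eta)$ we get $\varepsilon^2+\frac{1-x}xf^2\ge\rho'^2f^2$. This is trivial if $\rho'=0$, and otherwise it is Lemma \ref{point}.

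Sum this inequality over $P\in H\setminus S$ and divide by $q$. By (\ref{var}) and Lemma \ref{small},
\[
\frac1q\sum\varepsilon^2\le\frac1{q^2}\sum e_L^2\le(1+o(1))D-ne .
\]
By (\ref{VH}), $\frac1q\sum f^2\ge\kappa(n-(n+1)\kappa)+D$. Together these prove (\ref{cost}). The error term in (\ref{cost}) has mean $o(1)$.

If $\kappa_0\le\frac25$, then (\ref{cost}) and Lemma \ref{num}(a) contradict (\ref{budget}).

Finally let $\kappa_0>\frac25$, and put $z=1-2\kappa$. For the small planes, (\ref{cost}) and Lemma \ref{num}(b) give
\[
6e+\frac{g-1}{g}D\le\frac53K-\frac43z+o(1)(n+D).
\]
For the other planes we have $e\le\kappa$ and $D\le K$. So they satisfy the same inequality up to a bounded error, and their total weight is $o(k)$. Now divide the inequality of Lemma \ref{pos} by $(k-1)q^2$. Using $m_L-n\le e_L$ and $\kappa\,\EE(g-1)=z+o(1)$, we find
\[
\kappa\le2z+\EE\Big(6e+\frac{g-1}gD\Big)+o(1)\le\frac53\kappa^2+\frac23(1-2\kappa)+o(1).
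\]
In the limit this reads $(5\kappa_0-2)(1-\kappa_0)\le0$, which is false for $\frac25<\kappa_0\le\frac12$.
\end{proof}

\section{Generalizing further}

Theorem \ref{main} places $S$ on at most $q^2/p$ concurrent lines, each carrying a multiple of $p$ of its points. For $h=1$ these are $p$ full affine lines, so we have another proof of Theorem \ref{prime} for large primes. For $h>1$ the theorem cannot be strengthened to say that $S$ is a cylinder, as the following subfield cylinders show. We describe them in $AG(3,q)$.

\begin{example}{\bf\small (Cosets of a Baer subspace)}
Let $q=p^2$ with $p$ odd, and let $\omega\in\F_q\setminus\F_p$. Take a set $T$ of $p$ points of $\F_p^3$ that is not a line, and put $S=\F_p^3+\omega T$. If $S$ were a cylinder, it would be invariant under the translations along an $\F_q$-line. Then $T$ would be invariant under a nonzero translation, and so would be a line. Hence $S$ is divisible but not a cylinder. In particular, for $h=2$ the modulus $p$ in Theorem \ref{main} cannot be replaced by $p^2$.
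\end{example}

\begin{example}{\bf\small (Graphs of additive maps)}
Let $h\ge3$, and let $S$ be the graph of $(x,y)\mapsto x^p+y^{p^2}$. It is an additive group of order $q^2$, so it is a union of $p$ cosets of a subgroup, and it is divisible. It contains no line through the origin, because $a^pt^p+b^{p^2}t^{p^2}=ct$ for all $t\in\F_q$ forces $a=b=c=0$. So it is not a cylinder.
\end{example}

We know of no divisible set outside Example \ref{sub}. This suggests the following form of the cylinder conjecture for prime powers.

\begin{conjecture}\label{conj}
For every prime power $q$, every divisible set in $PG(3,q)$ is a subfield cylinder.
\end{conjecture}

We have not been able to prove this, even for $q=p^2$. The conjecture predicts a $p$-vertex in every characteristic, and Theorem \ref{main} confirms that prediction for all but finitely many $p$.

We have not computed $p_0$. The essential use of large $p$ is in Lemma \ref{small}, where each twisted relation costs a further $q/p$ in degree. This cost is negligible for large $p$ but not for small $p$, however large $h$ is. A new argument therefore seems to be needed in small characteristic, and in particular for even $q$, where the hyperfocused arcs of \cite{BMM} occur.

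\end{document}
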